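\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=29mm]{geometry}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\meo}{meo}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Element orders in affine primitive groups]{Affine primitive groups with elements of order at least a power of the degree}
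\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest, Morris, Praeger and Spiga determined the affine primitive groups of degree $n$ having an element of order at least $n/4$. We lower this threshold to $5\sqrt n$. The linearly primitive point stabilisers then fall into seven families, with no exceptions, and the constant $5$ is best possible. We also prove a bound with optimal exponent which, in large dimension, deals with every threshold $n^\epsilon$. For imprimitive stabilisers we find asymptotically sharp bounds on the number of summands.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Landau~\cite{La}, the largest order of a permutation of $n$ points grows faster than any power of $n$. An affine transformation of a vector space of size $n$, by contrast, has order at most $n$. Guest, Morris, Praeger and Spiga determined the primitive groups of degree $n$ with an element of order at least $n/4$, treating nonabelian socles in~\cite{GMPSo} and affine groups in~\cite[Theorem~1.3]{GMPS}. An affine primitive group has the form $G=T\cdot G_0$, where $T$ is the translation group of $V=\F_p^d$ and $G_0\le\GL(V)$ is irreducible. They showed that, apart from some groups of small degree, $G_0$ either lies between $\SL_m(q)$ and $\Gamma\mathrm L_m(q)$, with $q^m=n$, or preserves a decomposition of $V$ with few summands.

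Our first aim is to replace $n/4$ by $5\sqrt n$. To state the result, choose a decomposition $V=V_1\oplus\dots\oplus V_r$ preserved by $G_0$ such that the group $H$ induced on $V_1$ by its stabiliser is a primitive linear group (for instance, take $r$ maximal). Let $F$ be maximal among the subfields of $\mathrm{End}(V_1)$ normalised by $H$, and put $q=|F|$ and $m=\dim_FV_1$. Thus
\[
n=q^{mr},\qquad G_0\le H\wr\Sym(r),\qquad H\le\Gamma\mathrm L_m(q),
\]
and $r=1$ exactly when $G_0$ is linearly primitive. This notation is fixed throughout, and $\meo(X)$ denotes the largest element order in a finite group $X$.

\begin{theorem}\label{thm:sqrt}
Let $G$ be an affine primitive group of degree $n$ containing an element $g$ of order greater than $5\sqrt n$.
\begin{enumerate}
\item If $r=1$, then $G_0$ has a normal subgroup $L$ as in Table~$\ref{tab:main}$.
\item If $r>1$, then $r\le m+2$. If moreover $|g|>5^r\sqrt n$, then $H$ has a normal subgroup $L$ as in Table~$\ref{tab:main}$.
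\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{clll}
\hline
Line&$m$&$L$&An element order in $N_{\GL_m(q)}(L)$\\\hline
1&$\ge1$&$\SL_m(q)$&$q^m-1$\\
2&$\ge4$, even&$\Sp_m(q)$&$(q-1)(q^{m/2}+1)$\\
3&$\ge3$&$\Omega^\varepsilon_m(q)$&$(q-1)(q^{m/2}+1)$, for $\varepsilon=-$\\
4&$\ge3$&$\SL_m(s)$ or $\SU_m(s)$, $q=s^2$&$(s^m\mp1)(s\pm1)$, for $m$ odd\\
5&$2$&$\SL_2(s)$, $\F_s\subset\F_q$&$p(q-1)$\\
6&$\ge4$, even&$\SL_{m/2}(q)\otimes I_2$&$p(q^{m/2}-1)$\\
7&$9$&image of $\SL_3(q^2)$ on Hermitian matrices&$(q^6-1)/(q+1)$\\\hline
\end{tabular}
\caption{The normal subgroups in Theorem~\ref{thm:sqrt}}\label{tab:main}
\end{table}

\begin{remark}
(a) The orders in the last column exceed $5q^{m/2}$ for large $p$, so every line gives examples. We do not claim that every group normalising $L$ is an example.

(b) The threshold is exact. For a prime $p\equiv1\pmod 5$, the primitive group $G_0=\SL_2(5)\F_p^*\le\GL_2(p)$ is not covered by the table. It contains an element of order $5$ with a nonzero fixed vector, so $G$ has an element of order $5p=5\sqrt n$.

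(c) We have $5\sqrt n<n/4$ for $n>400$; for smaller $n$ the result of~\cite{GMPS} says more. In part~(2), $5^r=n^{o(1)}$ because $r\le m+2$. We have not determined whether $5^r$ can be replaced by $5$.
\end{remark}

Our second aim is to go below the square root. Call an absolutely irreducible quasisimple group $L\le\GL_b(q)$ \emph{natural} if it is conjugate to one of the following, where $q=s^j$, and define $\mu(L)$ as shown:
\begin{itemize}
\item $\SL_b(s)$, or $\SU_b(s)$ with $b\ge3$ and $j$ even; here $\mu(L)=s^{b-1}$;
\item $\Sp_b(s)$ or $\Omega_b^\varepsilon(s)$ with $b\ge3$; here $\mu(L)=s^{\lfloor b/2\rfloor}$;
\item $\Alt(k)$, $k\ge17$, on its fully deleted permutation module, so that $b\in\{k-1,k-2\}$; here $\mu(L)=\meo(\Sym(k))$.
\end{itemize}

\begin{theorem}\label{thm:general}
Let $G$ be an affine primitive group with $r=1$. Then one of the following holds:
\begin{enumerate}
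\item $V=U\otimes_FW$ with $\dim U=b>a=\dim W\ge1$, the group $G_0$ has a normal subgroup $L\otimes I_a$ with $L$ natural, and $\mu(L)/4\le\meo(G)\le4q^a\mu(L)$;
\item $\meo(G)\le5q^{2\sqrt m-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound in (2) is attained within a factor of $10$, for every $q$ and every square $m=k^2\ge9$. Let $G_0$ be induced by $\GL_k(q^2)$ on the $k\times k$ Hermitian matrices. Then (1) fails, and a Singer cycle acts with an eigenvalue of order $(q^{2k}-1)/(q+1)\ge q^{2k-1}/2$.
\end{remark}

In case (1), define the \emph{weight} to be $w=aj$ if $L$ is linear or unitary, and $w=2aj$ if $L$ is symplectic or orthogonal.

\begin{corollary}\label{cor:eps}
Let $0<\epsilon<1$, and let $m$ be sufficiently large in terms of $\epsilon$. If $\meo(G)\ge n^\epsilon$, then $H$ is as in Theorem~$\ref{thm:general}(1)$, with $L$ classical and $w\le1/\epsilon$. Conversely, if $r=1$ and $G_0$ has this form with $w<1/\epsilon$, then $\meo(G)\ge n^\epsilon$.
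\end{corollary}

Some condition on $m$ is unavoidable: for $m<1/\epsilon$ and large $q$, the scalars alone provide an element of order at least $n^\epsilon$.

At the threshold $n/4$, the number $r$ of summands is unbounded only for $p=2$. For $G_0=\GL_m(2)\wr\Sym(r)$, it is shown in~\cite[Remark~5.2]{GMPS} that $r\le(\frac12+o(1))m/\log m$, and examples with $r$ of order $m/\log^2m$ are constructed there assuming the extended Goldbach conjecture. We close this gap unconditionally.

\begin{theorem}\label{thm:blocks}
Fix $0<\epsilon<1$ and $c>1$, and let $m\to\infty$.
\begin{enumerate}
\item If $\meo(G)\ge n^\epsilon$, then $r\le(3/\pi^2+o(1))m/\epsilon$. This is best possible for $\epsilon<6/\pi^2$.
\item The largest $r$ for which $\AGL_m(2)\wr\Sym(r)$ has an element of order at least $2^{mr}/c$ is $(\kappa+o(1))m/\log m$, where
\[
\kappa=\begin{cases}1/8&\text{if $m$ is even},\\ 1/5&\text{if }m\equiv\pm1\pmod6,\\ 2/9&\text{if }m\equiv3\pmod6.\end{cases}
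\]
\end{enumerate}
\end{theorem}

Thus the sharp asymptotic form of the condition $d\ge4r^2-21r$ in~\cite[Theorem~1.3]{GMPS} is $d\ge(9/2+o(1))r^2\log r$.

A permutation with fewer than $\sqrt n/5$ cycles has a cycle of length greater than $5\sqrt n$. So Theorem~\ref{thm:sqrt} applies to all affine primitive groups containing such a permutation. Groups containing a permutation with at most two or four cycles were determined in~\cite{Mu} and~\cite{GMPS}, respectively.

The proof in~\cite{GMPS} lists the elements of large order and then uses classifications based on primitive prime divisors, such as~\cite{GPPS}; see~\cite{GNPZ} for a recent result of that kind. An element of order $n^\epsilon$ need not have a suitable prime divisor, so we bound element orders directly. We use the standard Clifford-theoretic reduction, and then the division into cases used by Liebeck~\cite{Li}, and recently by Burness and Wang~\cite{BW}, to bound the orders of irreducible almost simple groups. Our main input on element orders is~\cite{GMPSo}, and we rely on the classification of finite simple groups. In a different direction, Bors~\cite{Bo} studies the finite groups, in place of $V$, that admit an affine map of large order.

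\section{Notation and preliminary observations}

\begin{notation}
(a) Put $[x]=(q^x-1)/(q-1)$. Then $[x]\le2q^{x-1}\le q^x$ and $[x][y]\le[xy]$. By~\cite[Corollary~2.7]{GMPSo}, $\meo(\PGL_x(q))=[x]$.

(b) For integers $x\ge2$ put $\beta(x)=\min\{x/2-1,\,2\sqrt x-2\}$ and $B(x)=5\cdot2^{\beta(x)}$. The first term gives the minimum exactly when $x\le11$. The function $\beta$ is increasing and $\beta(xy)\ge\beta(x)+\beta(y)$. Also $B(x)\ge4x$ for $x\ge8$, and $B(x)\ge x^2$ for $x\ge12$.

(c) For $N\le\GL_b(q)$, let $M(N)$ be the largest element order in the image of $N_{\GL_b(q)}(N)$ in $\PGL_b(q)$.

(d) When $r=1$, put $Z=F^*$, $K=(G_0\cap\GL_m(q))Z$ and $M=\meo(K/Z)$. Note that $K'\le G_0$. We write elements of $G$ as $t_vh$, with $t_v\in T$ and $h\in G_0$.
\end{notation}

The order of an element of $\Sym(k)$ is a product of pairwise coprime prime powers with sum at most $k$. Since $x\le2^{x/2}$ for all positive integers $x\ne3$, and $3<1.07\cdot2^{3/2}$, we have
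\begin{equation}\label{eq:sym}
\meo(\Sym(k))\le1.07\cdot2^{k/2}.
\end{equation}
If $g\in X\wr\Sym(r)$ induces cycles of lengths $l_1,\dots,l_u$ on the coordinates, with cycle products $x_1,\dots,x_u\in X$, then
\begin{equation}\label{eq:wr}
|g|=\lcm(l_1|x_1|,\dots,l_u|x_u|).
\end{equation}
As $lx\le x^l$ for $x\ge2$, this gives $\meo(X\wr\Sym(r))\le\meo(X)^r$ for $X\ne1$. We also recall that $\meo(\AGL_d(p))\le p^d$. Indeed, an affine transformation is represented by a matrix $y\in\GL_{d+1}(p)$ with eigenvalue $1$, and each power of $y$ equals $P(y)$ for a polynomial $P$ of degree at most $d$ with $P(1)=1$.

\begin{lemma}\label{lem:scalar}
Let $r=1$ and $g=t_vh\in G$. Let $f$ be the order of the automorphism of $F$ induced by $h$, and let $o$ be the order of $h^fZ$ in $K/Z$.
\begin{itemize}
\item[(a)] We have $|g|\le qo$. In particular $\meo(G)\le qM$.
\item[(b)] If $h^f$ fixes a nonzero vector, then $|g|\le fpo$. Otherwise $|g|=f|h^f|$.
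\end{itemize}
\end{lemma}

\begin{proof}
The scalar $z=h^{fo}$ commutes with $h$, so it lies in the subfield of order $q^{1/f}$. The element $g^{fo}$ has order at most $p$ if $z=1$, and order $|z|$ otherwise. Hence $|g|\le fq^{1/f}o\le qo$. If $h^f$ fixes a nonzero vector, then $z=1$. If not, then $g^f$ has a fixed point and is conjugate to $h^f$.
\end{proof}

We say that a nonabelian group of prime power order is of \emph{symplectic type} if all its characteristic abelian subgroups are cyclic and central. The structural part of the next lemma is standard.

\begin{lemma}\label{lem:tensor}
Let $r=1$, and let $N_1,\dots,N_t$ be the components of $K$ together with the nonabelian Sylow subgroups of its Fitting subgroup. Each $N_i$ is quasisimple or of symplectic type, and its $F$-span is a full matrix algebra of degree $b_i\ge2$ over $F$. The product $b_1\cdots b_t$ divides $m$. Viewing $N_i$ as an absolutely irreducible subgroup of $\GL_{b_i}(q)$, we have
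\[
M\le\prod_iM(N_i)\le\prod_i[b_i].
\]
\end{lemma}

\begin{proof}
Let $Z\le N\le K$ with $N$ normal in $G_0Z$. By primitivity $V$ is a homogeneous $\F_pN$-module, so the span of $N$ is a simple algebra. Its centre is a field containing $F$ and normalised by $G_0$, and so equals $F$. Hence every abelian normal subgroup of $G_0Z$ contained in $K$ lies in $Z$, and the nilpotent $N_i$ are of symplectic type.

Likewise the span $A$ of the generalised Fitting subgroup $ZN_1\cdots N_t$ of $K$ is simple with centre $F$. The $F$-spans $A_i$ of the $N_i$ are semisimple by Clifford's theorem, commute pairwise and generate $A$. So each has centre $F$, and $A=A_1\otimes\dots\otimes A_t$ is a matrix algebra of degree $b_1\cdots b_t$, which must divide $m$.

The generalised Fitting subgroup contains its centraliser, so $K/Z$ acts faithfully on $A$, permuting the $A_i$. If an element permutes $l$ of these factors cyclically, one of them being $A_i$, then by the Skolem--Noether theorem it acts on their product with order at most $lM(N_i)\le M(N_i)^l$. The bound follows.
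\end{proof}

\section{Absolutely irreducible subgroups normalised by elements of large order}

We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ only as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$, and we count ${}^2F_4(2)'$ as sporadic.

\begin{lemma}\label{lem:lie}
Let $S$ be a simple group of Lie type with field parameter $s$, whose ambient simple algebraic group has rank $\ell$.
\begin{itemize}
\item[(a)] If $S$ is classical, then $\meo(\Aut S)\le2s^\ell$.
\item[(b)] If $S={}^2B_2(s)$, then $\meo(S)\le2s$ and $\meo(\Aut S)\le s^2$. If $S=G_2(s)$ or ${}^2G_2(s)$, then $\meo(S)\le2s^2$ and $\meo(\Aut S)\le2s^3$.
\item[(c)] Otherwise $\meo(\Aut S)\le5s^\gamma$, where $\gamma=6.7,\,8,\,8.3,\,12,\,14$ for ambient type $D_4$, $F_4$, $E_6$, $E_7$, $E_8$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is read from~\cite[Theorem~2.16 and Table~3]{GMPSo}. Write $s=p_0^e$ with $p_0$ prime. We have $\meo({}^2B_2(s))=s+\sqrt{2s}+1$ by~\cite{Su} and $\meo(G_2(s))=s^2+s+1$ by~\cite{VS}, and ${}^2G_2(s)<G_2(s)$. The outer automorphism group has order $e$ for the twisted groups and at most $2e$ for $G_2(s)$. As $2e\le s$, part (b) follows.

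For (c), let $X$ be the adjoint algebraic group and $X_\sigma$ the group of inner-diagonal automorphisms of $S$; for ${}^2F_4(s)$ take instead the overgroup $X_\sigma=F_4(s)$. Let $x=yu$ be the Jordan decomposition of $x\in X_\sigma$, and let $C=C_X(y)^\circ$ have semisimple rank $k$. Then $u\in C$ and $y\in Z(C)$. The Dynkin diagram of $C$ arises by deleting nodes from the extended diagram of $X$ (see~\cite[Chapter~2]{Hu}). The index $z=|Z(C):Z(C)^\circ|$ is therefore the $p_0'$-part of the greatest common divisor of the labels of the deleted nodes.

By~\cite{Te}, $|u|$ is at most the least power of $p_0$ that is no smaller than the Coxeter number of any simple factor of $C$. No factor has type $G_2$, so these numbers are at most $2^k$, and $|u|\le s^k$. The torus $Z(C)^\circ$ has at most $(s+1)^{\ell-k}$ points fixed by $\sigma$. Hence
\[
|x|\le z(s+1)^{\ell-k}s^k\le z(s+1)^\ell.
\]
In the five types, $z\le2,4,3,4,6$, and the inner-diagonal group has index at most $3e,2e,2e,e,e$ in $\Aut S$. Multiplying gives (c), except in type $E_6$ with $s=2$. There $z$ is odd, so $z=1$ or $(z,k)=(3,6)$, and $\meo(\Aut S)\le2\cdot3^6<5\cdot2^{8.3}$.
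\end{proof}

If $N$ is quasisimple and absolutely irreducible, then $M(N)\le\meo(\Aut(N/Z(N)))$. In particular
\begin{equation}\label{eq:natural}
M(L)\le2\mu(L)\quad\text{for every natural group }L.
\end{equation}

\begin{proposition}\label{prop:key}
Let $N\le\GL_b(q)$ be absolutely irreducible, and either quasisimple or of symplectic type. Then one of the following holds:
\begin{itemize}
\item[(a)] $M(N)\le5q^{\beta(b)}$;
\item[(b)] $N$ is natural;
\item[(c)] $b=9$, $N$ is the group in line~$7$ of Table~$\ref{tab:main}$, and $M(N)\le2q^4$.
\end{itemize}
\end{proposition}

\begin{proof}
Observe that (a) holds whenever $M(N)\le B(b)$.

\medskip\noindent\textsc{Case $N$ of symplectic type.}
By P.~Hall's theorem~\cite[Theorem~5.4.9]{Go}, $N$ is the product of its centre and an extraspecial group of order $\rho^{1+2k}$. Here $b=\rho^k$, the prime $\rho$ divides $q-1$, and the normaliser modulo scalars embeds in $\rho^{2k}.\Sp_{2k}(\rho)$, which splits for odd $\rho$ (see~\cite[\S4.6]{KL}).

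If $\rho$ is odd, then $q\ge4$ and $M(N)\le\meo(\AGL_{2k}(\rho))\le b^2\le5\cdot4^{\beta(b)}$. Let $\rho=2$, so that $q\ge3$. For $k=1$ we have $M(N)\le\meo(\Sym(4))=4$, and for $k=2$ we have $M(N)\le12<5q$. For $k\ge3$, the bound $\meo(\Sp_{2k}(2))\le2^{k+1}$ of~\cite[Lemma~2.10]{GMPSo} gives $M(N)\le4b\le B(b)$.

\medskip
From now on $S=N/Z(N)$ is simple. If $b=2$, Dickson's list of subgroups of $\PGL_2(q)$ shows that $N$ is natural, or $S=\Alt(5)$ and $M(N)=5$. So assume that $b\ge3$.

\medskip\noindent\textsc{Case $S=\Alt(k)$ with $k\ge9$.}
Here $b\ge k-2$ by~\cite[Proposition~5.3.7]{KL}. For $k\le13$, \eqref{eq:sym} gives $M(N)\le B(k-2)$. For $14\le k\le16$ we have $M(N)\le\meo(\Sym(16))=140<B(12)$.

Let $k\ge17$, with $N$ not natural. Then $b\ge k(k-5)/4$. This follows from~\cite[Theorem~7]{Ja} if $N=S$. If $N=2.S$, it holds because, by~\cite{Wa}, $b$ is divisible by $2^{\lfloor(k-\tau-1)/2\rfloor}$, where $\tau$ is the number of nonzero binary digits of $k$. Hence $\beta(b)\ge k-5$, and \eqref{eq:sym} gives (a).

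\medskip\noindent\textsc{Case $S$ of Lie type in characteristic $p$.}
As $O_p(N)=1$, the group $N$ is an image of the corresponding simply connected group. Let $R$ be the least dimension of a nontrivial irreducible module for that group in characteristic $p$, and let $\F_{q_0}\subseteq\F_q$ be the smallest field over which our module can be realised. By~\cite[Proposition~5.4.6 and Remark~5.4.7]{KL} there is an integer $i\ge1$ with
\[
b\ge R^i\quad\text{and}\quad q_0^i\in\{s,s^2,s^3\},\qquad\text{so that }s\le q^i.
\]
If $S=\PSL_{\ell+1}(s)$, then moreover $s=q_0^i$ and the module has the form $Y\otimes Y^{(q_0)}\otimes\cdots$, with $i$ factors. The dimensions of small modules quoted below are from~\cite[\S5.4]{KL} and~\cite{Lu}.

Suppose first that $S$ is classical, $s\le q$ and $N$ is not natural. The modules of dimension $3$, $5$ and $6$ in types $A_1$, $C_2$ and $A_3$ respectively, and the $8$-dimensional modules in untwisted type $D_4$, all have natural images. If $S=\mathrm P\Omega_8^-(s)$ and $b=8$, then we have a spin module, so $s^2\le q$ and $M(N)\le2q^2$. In the other cases $b$ satisfies the following bounds.
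\begin{itemize}
\item In types $A_1,A_2,A_3,C_2$, we have $b\ge4,6,10,6$ respectively.
\item In type $A_\ell$ with $\ell\ge4$, we have $b\ge\ell(\ell+1)/2$.
\item In the remaining types, $b\ge2\ell^2-\ell-2$, except for spin modules. These have $b=2^\ell$ in types $B_\ell,C_\ell$ ($\ell\ge3$), and $b=2^{\ell-1}$ in type $D_\ell$ ($\ell\ge5$).
\end{itemize}
In each case $\ell\le\beta(b)$, and Lemma~\ref{lem:lie}(a) gives (a).

Next let $S$ be classical with $s>q$, so that $i\ge2$. Then $M(N)\le2q^{i\ell}$ and $b\ge(\ell+1)^i$. Bernoulli's inequality gives $i\ell\le2\sqrt b-2$. Checking $b\le11$, we find $i\ell\le\beta(b)$ unless $i=2$ and $(\ell,b)=(1,4)$ or $(2,9)$. In these two cases $s>q$ forces $s=q_0^2=q^2$. In the first, $N=\Omega_4^-(q)$ is natural. In the second, $S\ne\PSU_3(q^2)$, since a primitive prime divisor of $q^{12}-1$ does not divide $|\GL_9(q)|$. So (c) holds.

Let $S$ be as in Lemma~\ref{lem:lie}(b). If $b=R$, which is $4$ for the Suzuki groups and $6$ or $7$ for the others, then $s\le q$. By Steinberg's tensor product theorem no outer automorphism fixes the module, so $M(N)=\meo(S)\le2q^{\beta(b)}$. Otherwise $b\ge\max\{14,4^i\}$, so $\beta(b)\ge3i$, while $M(N)\le2q^{3i}$.

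Finally let $S$ be as in Lemma~\ref{lem:lie}(c), so that $M(N)\le5q^{i\gamma}$. In types $F_4,E_6,E_7,E_8$ we have $R\ge25,27,56,248$, whence $i\gamma\le i\beta(R)\le\beta(b)$. Let $S={}^3D_4(s)$. If $i\ge2$, then $\beta(b)\ge\beta(8^i)\ge7i$. If $i=1$, then either $b\ge26$ and $\beta(b)>7$, or $b=8$ and $s^3\le q$. Each possibility gives (a).

\medskip\noindent\textsc{The remaining groups.}
Now $S$ is $\Alt(7)$, sporadic, or of Lie type only in characteristics other than $p$. For $S\neq\Alt(7)$, let $R_0\le b$ be the Landazuri--Seitz bound in~\cite[Table~5.3.A]{KL}, or the bound for sporadic groups in~\cite[Proposition~5.3.8]{KL}; for ${}^2F_4(2)'$ we may take $R_0=16$.

Suppose that $R_0\ge12$. We claim that $\meo(\Aut S)\le R_0^2$, which is at most $B(b)$. For classical groups this holds since $R_0\ge(s^\ell-1)/2$. For sporadic groups $\meo(\Aut S)\le119$ by~\cite{AT}. For exceptional groups it follows from Lemma~\ref{lem:lie}; the closest cases are $G_2(4)$, ${}^3D_4(2)$ and $F_4(2)$, where we get $128\le12^2$, $520\le24^2$ and $1280\le44^2$.

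\begin{table}[ht]
\centering\small
\begin{tabular}{cll}
\hline
$b\ge$&$S$&$\meo(\Aut S)$\\\hline
3&$\Alt(5),\ \PSL_2(7),\ \Alt(6),\ \Alt(7)$&$6,8,10,12$\\
4&$\PSU_4(2),\ \PSL_3(4)$&$12,21$\\
5&$\PSL_2(11),\ M_{11}$&$12,11$\\
6&$\PSL_2(13),\ \PSU_3(3),\ M_{12},\ M_{22},\ J_2,\ \PSU_4(3)$&$14,12,12,14,24,28$\\
7&$\PSL_2(s)$ $(s=8,17,19,23)$, $\PSL_3(3),\ \Alt(8),$&at most $24$\\
 &$\PSU_5(2),\ \Sp_6(2),\ {}^2B_2(8),\ J_1,\ M_{23},\ M_{24}$&\\
8&$\Omega_8^+(2),\ J_3$&$30,34$\\\hline
\end{tabular}
\caption{Small cases in Proposition~\ref{prop:key}}\label{tab:small}
\end{table}

The groups left over are in Table~\ref{tab:small}, with element orders from~\cite{AT}. As defining characteristics are excluded, $\meo(\Aut S)\le5q^{\beta(b)}$ unless $(S,b,q)$ is one of
\begin{gather*}
(\Alt(6),3,2),\quad(\Alt(7),3,q\le5),\quad(\Alt(7),4,2),\\
(\PSL_3(4),4,3),\quad(J_2,6,2),\quad(\PSU_4(3),6,2).
\end{gather*}
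Lagrange's theorem leaves only $\Alt(7)$ with $(b,q)=(3,4)$ or $(4,2)$. The first is impossible because $\PSL_3(4)$ has no subgroup of index $8$. In the second, $N$ is self-normalising in $\GL_4(2)\cong\Alt(8)$, and $M(N)=7<10$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:sqrt} and~\ref{thm:general}}

When $r=1$ we use the notation of Lemma~\ref{lem:tensor}.

\begin{lemma}\label{lem:small}
Let $r=1$ and $m\ge2$, and suppose that $b_i\le\sqrt m$ for all $i$. Then $M\le5q^{2\sqrt m-2}$. Moreover $M\le5q^{m/2-1}$, unless $t=2$ and $b_1=b_2=\sqrt m\in\{2,3\}$.
\end{lemma}

\begin{proof}
In the list $b_1,\dots,b_t$, repeatedly replace two entries by their product as long as that product is at most $\sqrt m$. This does not decrease $\prod[b_i]$. At most three entries remain, since four would have product greater than $m$.

If at most two remain, pad the list with $1$'s to get $x\le y\le\sqrt m$ with $xy\mid m$. Then $M\le4q^{x+y-2}\le4q^{2\sqrt m-2}$, which gives both bounds for $m\ge12$. For $m\le11$ we have $x+y-2\le m/2-1$ unless $(x,y,m)=(2,2,4)$ or $(3,3,9)$.

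Suppose that three remain, so $2\le x\le y\le z\le\sqrt m<xy$. If $y=2$, then $z\le3$ and $M\le\frac92q^{z+1}$, where $z+1\le\beta(4z)\le\beta(m)$. Let $y\ge3$, so that $m\ge18$. The function $2\sqrt{xyz}-z$ increases with $z$ for $z\le xy$, so it is at least $2y\sqrt x-y\ge x+y$. Hence $M\le4q^{x+y+z-2}\le4q^{2\sqrt m-2}=4q^{\beta(m)}$.
\end{proof}

If instead some $b_i$, say $b=b_1$, exceeds $\sqrt m$, then it is the only one, and so $G_0$ normalises $N_1$. With $a=m/b<b$, we may write $V=U\otimes W$, where $\dim U=b$ and $N_1$ acts on $U$ alone, and
\begin{equation}\label{eq:big}
M\le M(N_1)[a].
\end{equation}
If $N_1$ is quasisimple, then $N_1\le K'\le G_0$.

\begin{proof}[Proof of Theorem~$\ref{thm:general}$]
If $m=1$, then $\meo(G)\le q$. By Lemmas~\ref{lem:scalar} and~\ref{lem:small}, we may therefore assume that $b=b_1>\sqrt m$.

Suppose that $L=N_1$ is natural. Then \eqref{eq:natural} and \eqref{eq:big} give $\meo(G)\le qM\le4q^a\mu(L)$. Also $L$ has an element of order at least $(\mu(L)-1)/2\ge\mu(L)/4$. For $\SL_b(s)$ take an element of order $(s^b-1)/(s-1)$. In the other cases take the square of an element of order $\mu(L)\pm1$ in $\SU_b(s)$, $\Sp_b(s)$ or $\mathrm{SO}^\varepsilon_b(s)$, or of order $\mu(L)$ in $\Sym(k)$. Thus (1) holds.

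Otherwise $M(N_1)\le5q^{2\sqrt b-2}$ by Proposition~\ref{prop:key}. So (2) follows from \eqref{eq:big} provided that
\[
\log_q[a]\le2\sqrt b\,(\sqrt a-1).
\]
The left side is at most $0$, $\log_23$, $\log_27$ and $a$, for $a=1$, $a=2$, $a=3$ and $a\ge4$ respectively. As $b>a$, the inequality holds unless $(a,b)=(2,3)$. In that case Proposition~\ref{prop:key} gives $M\le5q^{1/2}q^2\le5q^{2\sqrt6-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:sqrt}(1)$]
Suppose that no line of Table~\ref{tab:main} applies. Then $m\ge2$. Write $g=t_vh$, and take $f$ and $o$ as in Lemma~\ref{lem:scalar}, so that
\begin{equation}\label{eq:large}
M\ge o>5q^{m/2-1}.
\end{equation}
By Lemma~\ref{lem:small}, either $b=b_1>\sqrt m$, or $t=2$ and $b_1=b_2=\sqrt m\in\{2,3\}$.

In the former situation, call $N_1$ \emph{small} if $M(N_1)\le5q^{b/2-1}$. By Proposition~\ref{prop:key} and \eqref{eq:sym}, $N_1$ is small, natural classical, or as in Proposition~\ref{prop:key}(c). We shall also use that $\log_2x\le1.1\sqrt x$, and that the order of an element of $\GL_3(s)$ divides $s^3-1$ if it is irreducible, and divides $s^2-1$ or $p^*(s-1)$ otherwise. Here $p^*=p$ for odd $p$, and $2^*=4$.

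\medskip\noindent\textsc{Case $b>a\ge3$.}
Here $M\le[a][b]\le4q^{a+b-2}\le4q^{m/2-1}$, as $(a-2)(b-2)\ge2$. This contradicts \eqref{eq:large}.

\medskip\noindent\textsc{Case $b>a=2$.}
Since line~6 does not apply, $N_1\ne\SL_b(q)$. In particular $(b,q)\ne(3,2)$, and so $q+1\le q^{b/2}$. If $N_1$ is small, then \eqref{eq:big} gives $M\le5q^{b-1}$. Otherwise $M(N_1)\le2q^{\lfloor b/2\rfloor}\le2q^{b-2}$, and $M\le3q^{b-1}$. Both contradict \eqref{eq:large}.

\medskip\noindent\textsc{Case $b=m$.}
By \eqref{eq:large}, and since line~7 does not apply, $N_1$ is a natural classical group with $\mu(N_1)>q^{m/2-1}$. Lines~1 and~5 exclude $m=2$. With $q=s^j$, the inequality forces $j=1$ in the symplectic and orthogonal cases, and $j\le2$ or $(m,j)=(3,3)$ in the linear and unitary cases. Lines~1--4 leave only $N_1=\SL_3(s)$ with $q=s^3$.

Then $K\le\GL_3(s)Z$, and $2s^2\ge M>5s^{3/2}$ gives $s\ge7$. Elements of $K$ have order at most $(s^3-1)(s+1)\le\frac87s^4$, and $po\le2s^3$. As $f\le3\log_2s\le3.3\sqrt s$, Lemma~\ref{lem:scalar}(b) yields $|g|<4s^{9/2}=4\sqrt n$, a contradiction.

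\medskip\noindent\textsc{Case $m=4$ and $b_1=b_2=2$.}
If exactly one $N_i$ is $\SL_2(q)$, then line~6 applies. If both are, then $N_1N_2=\Omega_4^+(q)$ and line~3 applies. So neither is. At most one $N_i$ is nilpotent, since it must be a $2$-group. Hence $\SL_2(q)$ has a proper quasisimple subgroup, and $q>5$. By Proposition~\ref{prop:key} and \eqref{eq:natural}, $M(N_i)\le\max\{5,2\sqrt q\}\le\sqrt{5q}$. Thus $M\le5q$, contradicting \eqref{eq:large}.

\medskip\noindent\textsc{Case $m=9$ and $b_1=b_2=3$.}
Here $o>5q^{7/2}$. If $h^f$ interchanges the two tensor factors, then $o\le2[3]$. So $h^f=x\otimes y$ with $x,y\in\GL_3(q)$. If both are irreducible then $o\le[3]$, and if neither is then $o\le p^*(q^2-1)\le2q^3$. So exactly one is irreducible. Its eigenvalues lie outside $\F_{q^2}$, while those of the other lie inside, so $h^f$ fixes no nonzero vector. By Lemma~\ref{lem:scalar}(b),
\[
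|g|=f|h^f|\le f(q^3-1)\max\{q+1,p^*\}\le2q^4\log_2q<5q^{9/2},
\]
a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:sqrt}(2)$]
Let $G_1$ be the affine group on $V_1$ with point stabiliser $H$. Then $G\le G_1\wr\Sym(r)$, so $\meo(G)\le\meo(G_1)^r$. The second assertion follows by applying part~(1) to $G_1$.

Let $\Lambda=\lcm\{q^i-1\mid1\le i\le m\}$. A $p$-element of $\AGL_m(q)\le\GL_{m+1}(q)$ has order at most $pm$, and $p\log_pq\le q$. So $G_1$ has exponent at most $qm\Lambda$, and \eqref{eq:sym} gives
\begin{equation}\label{eq:exp}
\meo(G)\le1.07\cdot2^{r/2}qm\Lambda.
\end{equation}
If $r\ge m+3$, then $\meo(G)/\sqrt n\le1.07\,qm\Lambda\,(2/q^m)^{(m+3)/2}$. For $m=1$ this is less than $4.28$. For $m\ge2$ we have $q\Lambda\le q^{m(m+1)/2}$, so it is at most $1.07\,m\,2^{(3-m)/2}<5$. Hence $r\le m+2$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:eps}$]
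Apply Theorem~\ref{thm:general} to $G_1$. If (1) holds with $L$ classical, then $q^{m/w-1}\le\mu(L)\le q^{m/w}$, and so $\log_q\meo(G_1)=m/w+O(\sqrt m)$. In the other cases $\log_q\meo(G_1)=O(\sqrt{m\log m})$, by Landau's estimate $\log\meo(\Sym(k))\sim\sqrt{k\log k}$. The implied constants are absolute. Now $\meo(G)\ge n^\epsilon$ implies $\log_q\meo(G_1)\ge\epsilon m$, with equivalence when $r=1$. As $w$ is an integer, both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}

Let $\varphi$ be Euler's function. For part~(1), recall that $\Lambda=\prod_{i\le m}\Phi_i(q)$, where $\Phi_i$ is the $i$th cyclotomic polynomial, and that $\log_q\Phi_i(q)=\varphi(i)+O(1)$. So $\log_q\Lambda=(3/\pi^2+o(1))m^2$, uniformly in $q$, and \eqref{eq:exp} gives the upper bound. If $r\ge\lceil m/2\rceil$, then $\GL_m(q)^r$ has an element of order $\Lambda$, made from Singer cycles of the degrees $i$ with $m/2<i\le m$. This proves sharpness for $\epsilon<6/\pi^2$.

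We turn to part~(2), and write $P=m/\log m$ and $n=2^{mr}$.

\subsection{The upper bound}
Let $g\in\AGL_m(2)\wr\Sym(r)$ have order at least $n/c$. If $g$ has $u$ cycles on the summands, then \eqref{eq:wr} gives $|g|\le2^{r-u}2^{mu}=n\,2^{-(m-1)(r-u)}$. So for large $m$ we have $g\in\AGL_m(2)^r$.

List the degrees $d_1,\dots,d_t$ of the irreducible factors, with multiplicity, of the characteristic polynomial of the linear part of $g$. They fall into $r$ \emph{bins}, each with sum $m$, and $|g|\le2m\lcm_i(2^{d_i}-1)$. Call $d_i$ \emph{bad} if $d_i=1$ or if $d_i$ is not coprime to some earlier entry. A bad entry multiplies the least common multiple by at most $2^{d_i-1}$, so there are at most $\log_2(2mc)$ of them. The other entries are pairwise coprime, so at most $\sqrt m$ of them are composite. By the standard sieve bound~\cite[Chapter~3]{MV}, $m$ is a sum of two primes in $O(m\log\log m/\log^2m)$ ways. After discarding $o(P)$ bins we are therefore left with $\alpha P$ bins, say, each consisting of at least three primes greater than $3$, and with no prime repeated.

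By the prime number theorem for progressions, any $xP$ distinct primes up to $m$ have sum at least $(x^2/2-o(1))mP$. If they all lie in one class modulo $3$, the sum is at least $(x^2-o(1))mP$. Our primes have sum $\alpha mP$.

There are at least $3\alpha P$ of them, so $9\alpha^2/2\le\alpha+o(1)$. If $m$ is even, each bin has at least four, so $8\alpha^2\le\alpha+o(1)$. Let $m\equiv\pm1\pmod6$, and suppose that a bin has $i$ primes congruent to $m$ and $i'$ congruent to $-m$ modulo $3$. Then $i+i'$ is odd and $i-i'\equiv1\pmod3$, so $(i,i')=(2,1)$ or $i+i'\ge5$. In both cases $2i+i'\ge5$. If $xP$ and $yP$ are the total numbers of primes in the two classes, then $2x+y\ge5\alpha$, and the Cauchy--Schwarz inequality gives $5\alpha^2\le x^2+y^2\le\alpha+o(1)$. In all cases $\alpha\le\kappa+o(1)$, as required.

\subsection{The lower bound}
Fix a small $\eta>0$. We shall find $(\kappa-O(\eta))P$ disjoint sets of primes, each with sum $m$, in which all primes are at least $\eta m/2$. As in~\cite[Remark~5.2]{GMPS}, we then use one summand $V_i$ for each set, and take the direct sum of Singer cycles of these prime degrees $\ell$. Its order is $\prod(2^\ell-1)=(1-o(1))n$, which completes the proof.

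Fix a large integer $D$, and let $Q$ be the product of the primes up to $D$. We need two known results.

\smallskip\noindent\emph{Matchings} (Kahn~\cite{Ka}). Give nonnegative weights to the edges of a hypergraph of bounded edge size. Suppose that the edges through any vertex have total weight at most $1$, and those through any two vertices have total weight $o(1)$. Then there is a matching whose size is at least $1-o(1)$ times the total weight.

\smallskip\noindent\emph{Prime values of linear forms} (Green and Tao~\cite[Corollary~1.7 and Lemma~1.3]{GT}). Let $\psi_1,\dots,\psi_t$ be integral affine-linear forms on $\mathbb Z^u$ with constant terms $0$ or $m$, whose linear parts are fixed, pairwise non-proportional and of rank $u\ge t-2$. Let $\mathbf a$ be a class modulo $Q$ on which all $\psi_i$ are units. Let $\Psi\ge0$ be continuous, with compact support inside $\{\mathbf x\mid\psi_i(m\mathbf x)>0\text{ for all }i\}$. Then
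\begin{equation}\label{eq:GT}
\sum_{\substack{\mathbf x\equiv\mathbf a\ (Q)\\ \text{all }\psi_i(\mathbf x)\text{ prime}}}\Psi(\mathbf x/m)
=\Big(\frac mQ\Big)^u\Big(\frac Q{\varphi(Q)\log m}\Big)^t\Big((1+O(1/D))\int\Psi+o(1)\Big).
\end{equation}
This form follows on substituting $\mathbf x=\mathbf a+Q\mathbf y$ and approximating $\Psi$ by step functions. The local factors at primes $\ell>D$ are unchanged by the substitution and are $1+O(\ell^{-2})$, so the constant in $O(1/D)$ depends only on the forms.

\medskip\noindent\emph{Step 1: sizes.}
Let $(\theta_1,\dots,\theta_k)$ be $(\frac12,\frac12,\frac12,\frac12)$, $(\frac45,\frac45,\frac25)$ or $(\frac23,\frac23,\frac23)$, according as $\kappa=\frac18$, $\frac15$ or $\frac29$. Choose vectors $v_i\in\mathbb R^3$ of lengths $\theta_i/2$ with sum $0$, and let $\xi$ be uniform on the unit sphere. By Archimedes' theorem on the sphere and cylinder, $Y_i=\theta_i/2+\langle\xi,v_i\rangle$ is uniform on $[0,\theta_i]$. Also $\sum Y_i=1$.

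Let $\zeta$ be independent of $\xi$, with a continuous density on the hyperplane $\sum\zeta_i=0$ supported where all $|\zeta_i|\le1/2$. Put $X_i=(1-k\eta)Y_i+\eta(1+\zeta_i)$. Then $X_i\ge\eta/2$ and $\sum X_i=1$. The vector $X$ has a continuous density $\phi$ with respect to any $k-1$ of its coordinates, and $X_i$ has density $\phi_i\le1/((1-k\eta)\theta_i)$.

\medskip\noindent\emph{Step 2: residues.}
We construct a random $k$-tuple of units modulo $Q$ with sum $m$, working independently modulo each prime $\ell\mid Q$. Below, $u$ denotes a uniformly random unit. Modulo $2$ all entries are $1$.

Let $\ell\ge5$. For every residue $y$ there is a random triple of units with sum $y$ and uniform entries. For $y=0$ take $(u,u,-2u)$. For $y\ne0$, give each solution of $a_1+a_2+a_3=y$ in units the weight $\ell-1-|\{i\mid a_i=y\}|$. The solutions with any prescribed value of $a_1$ then have total weight $(\ell-1)(\ell-2)-2$, and we normalise. This deals with $k=3$. For $k=4$, first choose the last entry uniformly.

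Let $\ell=3$. If $3\mid m$, take $(u,u,u)$ or $(u,u,-u,-u)$. If $3\nmid m$ and $k=4$, take $(m,m,m,m)$ with probability $1/3$, and otherwise a random rearrangement of $(m,-m,-m,-m)$. So far all entries are uniform. If $3\nmid m$ and $k=3$, take $(m,m,-m)$.

Let $\nu$ be the resulting distribution, with marginals $\nu_i$, and put $E_i(x)=\varphi(Q)\nu_i(x)\phi_i(x/m)$. With $\kappa'=(1-k\eta)\kappa$, we have
\begin{equation}\label{eq:load}
\sum_iE_i(x)\le1/\kappa'\quad\text{for all integers }x.
\end{equation}
Indeed, for $\kappa\ne1/5$ the marginals are uniform and $\sum1/\theta_i=1/\kappa$. For $\kappa=1/5$, the two classes modulo $3$ give $2/\theta_1+2/\theta_2=5$ and $2/\theta_3=5$.

\medskip\noindent\emph{Step 3: weights.}
Give each $k$-tuple $\mathbf x$ of primes with sum $m$ the weight
\[
\frac{\varphi(Q)^k(\log m)^{k-1}}{Q\,m^{k-2}}\,\nu(\mathbf x)\,\phi(\mathbf x/m).
\]
By \eqref{eq:GT}, the total weight is $(1+O(1/D)+o(1))P$. For a prime $x$, let $W_i(x)$ be the total weight of the tuples with $x_i=x$. We apply \eqref{eq:GT} to a single prime, to a tuple, and to a pair of tuples sharing their $i$th entry; the last system has $2k-1$ forms in $2k-3$ variables. This shows that the three sums $\sum E_i(x)^2$, $\sum E_i(x)W_i(x)$ and $\sum W_i(x)^2$, over primes $x\le m$, all have the form
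\[
\big((1+O(1/D))I_i+o(1)\big)P,\qquad\text{where }I_i=\varphi(Q)\sum_a\nu_i(a)^2\int\phi_i^2=O(1).
\]
Hence $\sum_x(W_i(x)-E_i(x))^2=O(P/D)$ for large $m$. By the Cauchy--Schwarz inequality, $\sum_x|W_i(x)-E_i(x)|=O(P/\sqrt D)$.

Discard the $O(m^{k-2})$ tuples with a repeated entry, which have total weight $o(P)$. Regard the rest as edges of a hypergraph on the primes, adding the weights of different orderings, and multiply all weights by $\kappa'$. By \eqref{eq:load}, the weight through $x$ is at most $1+\sum_i|W_i(x)-E_i(x)|$. So by lowering weights, at a total cost of $O(P/\sqrt D)$, we can make the weight through every vertex at most $1$. Two given primes lie in $O(m^{k-3})$ tuples, which have total weight $o(1)$.

Kahn's theorem now gives $(\kappa'-O(1/\sqrt D)-o(1))P$ disjoint edges. Taking $D\ge\eta^{-2}$, we obtain the required sets of primes.\qed

\end{document}
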